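# Sharp Uncertainty Bounds for Nonlinear and Driven Open Quantum Systems from the Fluctuation-Dissipation Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a damped harmonic oscillator, the fluctuation-dissipation inequality of the bath is known to imply the position-momentum uncertainty relation. We extend this connection to arbitrary potentials, driving, feedback and initial states, and find the best bounds it can give. At all times and at any coupling strength, it yields the Robertson-Schrödinger relation with a strictly positive gap. At late times we determine exactly how small the position and momentum variances can be. The answer is a convex problem for a single susceptibility, and linear time-independent controllers are optimal among all quantum controllers that act by a force. We solve this problem in three regimes. For white noise the minimum energy is given in closed form. For any weakly coupled bath with heating rate $\dot n>0$, the least mean occupation that can be sustained at frequency $\Omega$ is asymptotically $\frac{3}{20}(6\pi\dot n/\Omega)^{2/3}$. For vacuum noise, up to critical damping, no dynamics improves on the ground state of the damped oscillator.

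## I. Introduction

An isolated particle can saturate the Robertson-Schrödinger (RS) relation. A particle in contact with a bath carries additional uncertainty, which has long been studied in the harmonic model of quantum Brownian motion [2–5]. The bath itself obeys a fluctuation-dissipation inequality (FDI), which bounds its noise from below by its dissipation [6].

Dong, Reiche, Hsiang and Hu [1] connected the two. For Gaussian states of a damped oscillator, they expressed the nonequilibrium thermodynamic functions through the RS uncertainty function and obtained $\langle H_{\rm S}\rangle\ge\mathcal U_{\rm S}\ge\Omega/2$ for the internal energy. They also showed that the FDI implies $\langle Q^2\rangle\langle P^2\rangle\ge1/4$ once the initial conditions have been forgotten.

These arguments use the explicit solution of a linear Langevin equation, and their final constants are those of an isolated oscillator. They leave open how much uncertainty a given bath enforces when the particle may be trapped, driven and cooled in any way.

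### A. Aims, model and method

We keep the Gaussian bath and its linear coupling to position, and leave every other force on the particle arbitrary. In place of solving the dynamics, we project the Heisenberg operators onto the one-quantum states of the bath. This bounds fluctuations by the exact response function. Causality and the canonical commutator then restrict the response, and we optimize over the freedom that remains. No Born, Markov or rotating-wave approximation is made.

### B. Results in relation to earlier work

1. Three lines of work form the background.

   a) All-time uncertainty bounds are known for quadratic Hamiltonians [3–5], and the sequel [7] to Ref. [1] also treats linear systems. For general potentials, a refined relation holds in Boltzmann states [8].

   b) Fluctuation-response inequalities bound the variance of classical observables [9] and the output currents of Markovian quantum systems [10].

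   c) Cooling limits have been derived for specific schemes [11–13], for weakly coupled systems [14] and for driven linear networks [15]. Optimal coherent control of linear systems has been approached through optimality conditions and numerical searches over linear controllers [16–18].

2. The FDI implies the full RS relation, including the covariance term, with a positive gap, Eq. (2.8). This holds at all times, for nonlinear dynamics and non-Gaussian states.

3. The smallest late-time variances are characterized exactly, Eqs. (3.6) and (3.9). The optimization includes nonlinear and time-dependent controllers. To our knowledge, neither this characterization nor the optimality of linear controllers within that class was known.

4. We obtain the exact minimum energy for white noise, Eq. (4.4), a universal weak-coupling law with its optimal constant, Eq. (4.5), and the exact vacuum bound at strong coupling, Eq. (4.12).

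5. Several tools are borrowed. Equation (2.5) is a quantum Furutsu-Novikov formula [19], and its use to bound a variance follows Ref. [20]. The last term of Eq. (3.3) has the form of the added noise of a linear amplifier [21]. Taking the closed-loop response as the optimization variable is standard in classical control [22].

Section II treats finite times and Sec. III late times. Section IV gives the explicit bounds and their thermodynamic consequences, and Sec. V concludes. Technical steps are in the appendices.

## II. Nonequilibrium dynamics of non-Gaussian open systems

We set $\hbar=k_{\rm B}=1$ and take unit mass. In the interaction picture of the bath,

$$H(t)=\tfrac12P^2+V(t)-Q\,\xi(t),\qquad [V(t),Q]=0. \tag{2.1}$$

Here $\xi$ is the free bath force. The Hermitian operator $V(t)$ acts on the particle and on an arbitrary auxiliary system, which we call the *controller*. It may describe an anharmonic or modulated trap, other particles, further reservoirs, or a measuring device with feedback. The condition $[V,Q]=0$ says that all of these act by forces, so that $\dot Q=P$.

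Initially the particle and controller are in any joint state, uncorrelated with the bath. The bath is Gaussian with zero mean. We purify the total state to a vector $\Psi$. We assume that the Heisenberg equations hold and that $Q(t)\Psi$ is continuously differentiable, so that the second moments are finite.

With $\Delta A=A-\langle A\rangle$, the covariance matrix and the uncertainty function are

$$\sigma=\begin{pmatrix}b&c\\c&a\end{pmatrix},\qquad \mathfrak S=\det\sigma-\tfrac14, \tag{2.2}$$

where $a=\langle\Delta P^2\rangle$, $b=\langle\Delta Q^2\rangle$ and $c=\frac12\langle\{\Delta Q,\Delta P\}\rangle$.

### A. Noise and response

Write $W(s,s')=\langle\xi(s)\xi(s')\rangle=G_{\rm H}-\frac i2G_{\rm P}$, with $G_{\rm H}$ the Hadamard function and $G_{\rm P}=i[\xi(s),\xi(s')]$. The FDI [1,6] states that

$$\iint ds\,ds'\,f^*(s)W(s,s')f(s')\ge0\quad\text{for all complex }f. \tag{2.3}$$

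Hence $W(s,s')=\langle h_s,h_{s'}\rangle$ for some vectors $h_s$ in a Hilbert space. A Gaussian bath is fixed by $W$, so we may represent it in a Fock vacuum:

$$\xi(s)=B(h_s)+B^\dagger(h_s),\qquad [B(k),B^\dagger(h)]=\langle k,h\rangle,\qquad B(k)\Psi=0 .$$

For white noise these expressions are smeared in time.

Whatever $V$ is, the Heisenberg equation for $B(k)$ integrates to

$$B_t(k)=B(k)+i\int_0^tds\,\langle k,h_s\rangle\,Q(s). \tag{2.4}$$

Let $A=z_1Q+z_2P$ with complex $z_1,z_2$, and let $R_A(t,s)=i\langle[A(t),Q(s)]\rangle$ be its exact linear response to a force. At equal times $[B_t(k),A(t)]=0$. Taking the expectation value of this identity and using $B(k)\Psi=0$, we find

$$\langle B(k)\,\Delta A(t)\rangle=\int_0^tds\,\langle k,h_s\rangle\,R_A(t,s). \tag{2.5}$$

For $k=h_{s'}$ the left side is $\langle\xi(s')\Delta A(t)\rangle$.

### B. Robertson-Schrödinger relation at all times

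The map $k\mapsto B^\dagger(k)\Psi$ is an isometry. By Eq. (2.5), the projection of $\Delta A(t)\Psi$ onto its range is $\int_0^tds\,R_A(t,s)\xi(s)\Psi$. A projection cannot increase the norm, so

$$\langle\Delta A^\dagger\Delta A\rangle_t\ge\int_0^t\!\!\int_0^tds\,ds'\,R_A^*(t,s)W(s,s')R_A(t,s'). \tag{2.6}$$

Define, for $j,k\in\{Q,P\}$,

$$N_{jk}=\iint R_j(t,s)G_{\rm H}(s,s')R_k(t,s'),\qquad \vartheta=-\iint R_Q(t,s)G_{\rm P}(s,s')R_P(t,s').$$

Thus $N$ is the part of the covariance that is linear in the bath, and $\vartheta$ is the corresponding part of $-i[Q,P]=1$. Since $z_1,z_2$ are arbitrary, Eqs. (2.6) and (2.3) read

$$\sigma+\tfrac i2J\ \ge\ N+\tfrac i2\vartheta J\ \ge\ 0,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{2.7}$$

For a real symmetric $2\times2$ matrix $Y$, the condition $Y+\frac i2yJ\ge0$ implies $Y\ge0$ and $\det Y\ge y^2/4$. Apply this to $\sigma-N$ and to $N$. Minkowski's inequality $\sqrt{\det(Y+Y')}\ge\sqrt{\det Y}+\sqrt{\det Y'}$ then gives

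$$\boxed{\ \sqrt{\det\sigma(t)}\ \ge\ \sqrt{\det N}+\frac{|1-\vartheta|}2\ \overset{\rm FDI}{\ge}\ \frac{|\vartheta|+|1-\vartheta|}2\ \ge\ \frac12 .\ } \tag{2.8}$$

*This chain holds for every $V$, every initial state, every coupling strength and every time.*

For a quadratic potential without a controller, $\sigma=X\sigma(0)X^T+N$ with $\det X=1-\vartheta$, and the first inequality reduces to the bound of Refs. [3,4]. If $X$ is invertible, it is saturated by the pure Gaussian state with $X\sigma(0)X^T\propto N$.

*The gap is strictly positive.* Suppose the bath is stationary and its spectrum $\tilde W$ is positive on some interval. If the right side of Eq. (2.6) vanishes for some $t>0$, the entire function $\int_0^te^{i\omega s}R_A(t,s)ds$ vanishes on that interval. Then $R_A(t,\cdot)\equiv0$. But $R_A=z_2$ and $\partial_sR_A=-z_1$ at $s=t$, so $A=0$. The FDI step in Eq. (2.8) is therefore strict, and $\mathfrak S(t)>0$ for all $t>0$, under any control.

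## III. Attainable uncertainties at late times

From now on the bath is stationary, and $W(\tau)$ is an integrable function plus, possibly, a white part $\propto\delta(\tau)$. We write

$$\tilde W(\pm\omega)=\int d\tau\,e^{\pm i\omega\tau}W(\tau)=\nu(\omega)\pm\mu(\omega),\qquad \nu\ge|\mu|, \tag{3.1}$$

where the inequality is the FDI. The retarded function $\Sigma(z)=\int_0^\infty e^{iz\tau}G_{\rm P}(\tau)d\tau$ is bounded in the upper half-plane, and $\operatorname{Im}\Sigma=\mu$ on the real axis.

We assume that $\nu(\omega)>0$ for $\omega\ne0$, and that either $\nu(0)>0$ or $\nu=O(|\omega|)$. This covers white noise. It also covers the scalar-field bath of Ref. [1] at every temperature, with the cutoff applied to both kernels: $\mu=2\gamma\omega e^{-\epsilon|\omega|}$ and $\nu=\mu\coth(\beta\omega/2)$.

For a real, odd, integrable function $\rho$, put

$$\chi(z)=\frac2\pi\int_0^\infty\frac{\omega\rho(\omega)}{\omega^2-z^2}\,d\omega , \tag{3.2}$$

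so that $\operatorname{Im}\chi=\rho$ on the real axis. Define

$$S_\chi=\nu|\chi|^2+\bigl|\rho-\mu|\chi|^2\bigr|,\qquad b[\chi]=\frac1\pi\int_0^\infty S_\chi\,d\omega,\qquad a[\chi]=\frac1\pi\int_0^\infty\omega^2S_\chi\,d\omega. \tag{3.3}$$

The FDI gives $|\rho|\le S_\chi$. We call $\chi$ *admissible* if $a[\chi]$ and $b[\chi]$ are finite and

$$\int_0^\infty\omega\rho\,d\omega=\frac\pi2. \tag{3.4}$$

### A. A lower bound for arbitrary dynamics

We do not assume that a steady state exists. Let $t_n\to\infty$ be any sequence along which the averages of $a$ and $b$ over $[0,t_n]$ tend to finite limits $\bar a$ and $\bar b$.

Put $v(s)=\Delta Q(s)\Psi$. Let $u_n(s)=\min\{1,s/\sqrt{t_n},(t_n-s)/\sqrt{t_n}\}$ on $[0,t_n]$ and zero elsewhere, and define

$$S_n(\omega)=\frac1{t_n}\Bigl\|\int ds\,e^{-i\omega s}u_n(s)v(s)\Bigr\|^2 .$$

We use Parseval's identity, $\dot v=\Delta P\,\Psi$ and $\operatorname{Im}\langle\dot v,v\rangle=-\frac12$. They give

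$$\int\frac{d\omega}{2\pi}S_n\le\bar b+o(1),\qquad\int\frac{d\omega}{2\pi}\,\omega S_n=\tfrac12+o(1),\qquad\int\frac{d\omega}{2\pi}\,\omega^2S_n\le\bar a+o(1).$$

The second moments are bounded, so a subsequence converges weakly to a measure $S$ that obeys the same three relations without error terms.

Appendix A carries Eq. (2.5) through this limit. It shows that $\rho=\frac12[S(\omega)-S(-\omega)]$ is an integrable function, and that its $\chi$ satisfies

$$S(\pm\omega)\ge(\nu\pm\mu)|\chi(\omega)|^2. \tag{3.5}$$

The first moment of $S$ gives Eq. (3.4). The even part of $S$ equals $S(\pm\omega)\mp\rho$ for either sign, so it is at least

$$\max_\pm\bigl[(\nu\pm\mu)|\chi|^2\mp\rho\bigr]=S_\chi .$$

We conclude that *for every dynamics (2.1) there is an admissible $\chi$ with*

$$\bar a\ge a[\chi],\qquad\bar b\ge b[\chi]. \tag{3.6}$$

The maximum above also shows that $a[\chi]$ and $b[\chi]$ are convex, because the FDI makes both coefficients $\nu\pm\mu$ non-negative.

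### B. Linear controllers attain the bound

By Appendix B, any admissible $\chi$ can be replaced, with arbitrarily small changes in $a[\chi]$ and $b[\chi]$, by a rational one with three properties:

- its poles lie in the lower half-plane;
- its zeros are simple and not real;
- $\chi=-z^{-2}+O(z^{-4})$ at infinity.

We now realize such a $\chi$ exactly. Choose the real constant $k$ so that $k-z^2-1/\chi$ vanishes at infinity, and decompose

$$k-z^2-\frac1{\chi(z)}=\Sigma(z)+\Sigma_{\rm C}(z)+\sum_j\frac{c_j}{z_j^2-z^2}. \tag{3.7}$$

The $z_j$ are the zeros of $\chi$ in the upper half-plane, and the $c_j$ are chosen to cancel the poles there. Since $\chi(-z^*)=\chi(z)^*$, the pairs $(z_j^2,c_j)$ are real or occur in complex conjugates. The sum is thus real on the real axis. The remainder $\Sigma_{\rm C}$ is the transform of an integrable retarded kernel, with

$$\mu_{\rm C}=\operatorname{Im}\Sigma_{\rm C}=\rho/|\chi|^2-\mu .$$

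Take the controller

$$V=\tfrac12kQ^2-Q\,\xi_{\rm C}(t)+\sum_j\Bigl(\frac{c_j}2\pi_j^2+\frac{z_j^2}{2c_j}\zeta_j^2-Q\zeta_j\Bigr). \tag{3.8}$$

Here $\xi_{\rm C}$ is an independent free field in its Fock vacuum, with spectrum $|\mu_{\rm C}|+\mu_{\rm C}\ge0$. Its oscillators have negative frequency wherever gain is required. The $(\zeta_j,\pi_j)$ are canonical pairs. For conjugate terms we take $\zeta_j=(x_1+ix_2)/\sqrt2$, $\pi_j=(p_1-ip_2)/\sqrt2$ and their adjoints, so that $V$ is Hermitian.

The auxiliary modes obey $\ddot\zeta_j+z_j^2\zeta_j=c_jQ$. By Eq. (3.7), the Heisenberg equations are solved by

$$Q(t)=\dot\chi(t)Q(0)+\chi(t)P(0)+\int_0^tds\,\chi(s)\,[\xi+\xi_{\rm C}+F_0](t-s).$$

The kernel $\chi(t)$ decays exponentially. The force $F_0$ comes from the free motion of the $\zeta_j$ and is a combination of the functions $e^{\pm iz_jt}$. Its growing terms do not reach $Q$, because $\chi(z_j)=0$ gives

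$$\int_0^t\chi(s)e^{-iz_j(t-s)}ds=-\int_t^\infty\chi(s)e^{iz_j(s-t)}ds\to0 .$$

The same holds for $P=\dot Q$. The particle therefore relaxes to a Gaussian steady state whose symmetrized position spectrum is $(\nu+|\mu_{\rm C}|)|\chi|^2=S_\chi$. Its variances are $a[\chi]$ and $b[\chi]$.

*The bound (3.6) is therefore exact, and linear time-independent controllers approach every pair $(a[\chi],b[\chi])$.* In particular, let $H_{\rm S}=\frac12(P^2+\Omega^2Q^2)$ and $w=\omega^2+\Omega^2$, for any $\Omega>0$. Then

$$\boxed{\ \inf_{V,\ \text{initial state}}\ \liminf_{t\to\infty}\frac1t\int_0^t\langle H_{\rm S}\rangle\,ds=E_*(\Omega)=\inf_{\chi\ \text{admissible}}E[\chi],\qquad E[\chi]=\frac1{2\pi}\int_0^\infty wS_\chi\,d\omega .\ } \tag{3.9}$$

## IV. Explicit bounds from the fluctuation-dissipation inequality

All frequency integrals in this section run over $(0,\infty)$. For lower bounds on $E_*$ it suffices to consider the rational $\chi$ of Sec. III B.

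### A. Excess noise and the white-noise limit

For $\lambda>2\Omega$ define $f=\max(\lambda\omega-w,0)$ and $\theta=\min(1,\lambda\omega/w)$. Since $0\le\theta\le1$, we have $S_\chi\ge\theta\rho+(\nu-\theta\mu)|\chi|^2$. Using $w\theta=\lambda\omega-f$ and Eq. (3.4), we obtain

$$E[\chi]\ge\frac\lambda4+\frac1{2\pi}\int\bigl[w(\nu-\theta\mu)|\chi|^2-f\rho\bigr]d\omega. \tag{4.1}$$

Where $f>0$ we have $\theta=1$, and elsewhere the integrand is non-negative. Using $|\chi|^2\ge\rho^2$ and minimizing pointwise gives, for every bath and every such $\lambda$,

$$E_*\ge\frac\lambda4-\frac1{8\pi}\int_{f>0}\frac{f^2}{w\,(\nu-\mu)}\,d\omega. \tag{4.2}$$

The quantity $\nu-\mu$ is the amount by which the bath noise exceeds the FDI. If it is positive at $\Omega$, a $\lambda$ slightly above $2\Omega$ already gives $E_*>\Omega/2$.

For white noise, $\nu=\nu_0$ and $\mu=0$, causality gains a factor of two. The Hilbert transform is an isometry, and applying it to $\chi$ and $\omega\chi$ gives $\int w|\chi|^2=2\int w\rho^2$. Equation (4.1) then yields

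$$E[\chi]\ge\frac\lambda4-\frac1{16\pi\nu_0}\int\frac{f^2}w\,d\omega,\qquad\text{with equality for}\quad\rho_{\rm w}=\frac f{4\nu_0w}. \tag{4.3}$$

It remains to fix $\lambda$ so that $\rho_{\rm w}$ obeys Eq. (3.4). Write $\lambda=2\Omega\sqrt{1+x^2}$. The substitution $\omega=\Omega e^y$, with $|\sinh y|\le x$, gives

$$\int\frac{\omega f}w\,d\omega=2\Omega^2\sqrt{1+x^2}\,(x-\arctan x),\qquad\int\frac{f^2}w\,d\omega=4\Omega^3\bigl[x+\tfrac23x^3-(1+x^2)\arctan x\bigr].$$

*The exact minimum energy in white noise is therefore*

$$\boxed{\ E_*=\frac\Omega4\Bigl[\sqrt{1+x^2}+\frac{\Omega^2x^3}{3\pi\nu_0}\Bigr],\qquad\sqrt{1+x^2}\,(x-\arctan x)=\frac{\pi\nu_0}{\Omega^2}.\ } \tag{4.4}$$

The second equation has a unique root $x>0$, since its left side increases from $0$ to $\infty$. For weak noise, $x^3\simeq3\pi\nu_0/\Omega^2$ and $E_*/\Omega-\frac12\simeq\frac3{20}x^2$. For strong noise, $E_*\simeq\frac13\sqrt{\pi\nu_0}$.

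### B. A universal law at weak coupling

Scale an arbitrary bath as $W\to gW$, and suppose that $\tilde W(-\Omega)>0$. Put $\nu_0=g\tilde W(-\Omega)$, so that $\dot n=\nu_0/2\Omega$ is the golden-rule rate of heating out of the ground state. Let $\lambda$, $x$ and $\chi_{\rm w}$ be the white-noise solution for this $\nu_0$. The support of $f$ then has width $O(g^{1/3})$.

*Lower bound.* Fix $0<\eta<1$. Choose an interval $I$ around $\Omega$ on which $w$ varies by at most a factor $1-\eta$, and on which $g(\nu-\theta\mu)\ge(1-\eta)\nu_0$. This is possible because $2\Omega\omega/w\le\theta\le1$. Let $0\le\phi\le1$ be a Lipschitz function supported in $I$ and equal to one near $\Omega$.

Equation (B1) and the isometry of the Hilbert transform give

$$\|\phi\chi\|_2\ge\sqrt2\,\|\phi\rho\|_2-C\int\omega|\rho|\,d\omega .$$

We need only consider $E[\chi]\le\Omega$. In that case $\int\omega|\rho|\le\int wS_\chi/2\Omega\le\pi$. Hence

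$$g\int w(\nu-\theta\mu)|\chi|^2d\omega\ge2(1-\eta)^3\nu_0\int w\phi^2\rho^2d\omega-O(g).$$

For small $g$, $\phi=1$ on the support of $f$. Equation (4.1) then gives the bound (4.3) with its integral multiplied by $(1-\eta)^{-3}$, up to $O(g)$. That integral term is $O(g^{2/3})$, and $\eta$ is arbitrary.

*Upper bound.* The function $\rho_{\rm w}$ has width $O(x)$, height $O(x^{-1})$ and slope $O(x^{-2})$. It follows that $|\chi_{\rm w}|=O(g^{-1/3})$ in the closed upper half-plane, and that $|\chi_{\rm w}|\le C/w$ on the real axis outside $\pm I$.

For small $g$, the function $\chi=\chi_{\rm w}/(1-g\Sigma\chi_{\rm w})$ is thus analytic and equals $-z^{-2}+O(z^{-4})$, so it is admissible. It satisfies $\rho-g\mu|\chi|^2=\rho_{\rm w}/|1-g\Sigma\chi_{\rm w}|^2\ge0$. With Eq. (3.4) this gives

$$2\pi\Bigl(E[\chi]-\frac\Omega2\Bigr)=\int\frac{(\omega-\Omega)^2\rho_{\rm w}+g(w\nu-2\Omega\omega\mu)|\chi_{\rm w}|^2}{|1-g\Sigma\chi_{\rm w}|^2}\,d\omega .$$

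The denominator tends uniformly to one. The region outside $I$ contributes $O(g)$. Inside $I$, the ratio of $g(w\nu-2\Omega\omega\mu)$ to $\nu_0w$ tends to one as $I$ shrinks. The expression is therefore asymptotic to its white-noise value.

The two bounds agree. *The least mean occupation that any dynamics can sustain is*

$$\boxed{\ n_*=\frac{E_*}\Omega-\frac12=\frac3{20}\Bigl(\frac{6\pi\dot n}\Omega\Bigr)^{2/3}[1+o(1)]\approx1.06\Bigl(\frac{\dot n}\Omega\Bigr)^{2/3}\qquad(g\to0).\ } \tag{4.5}$$

For comparison, sideband cooling with cavity linewidth $\kappa$ and coupling $G$ gives, to leading order [11],

$$n=\dot n\,\frac{4G^2+\kappa^2}{4G^2\kappa}+\frac{8G^2+\kappa^2}{16\Omega^2}.$$

Its minimum, reached at $4G^2/\kappa^2=(1+\sqrt5)/2$, is $1.67\,(\dot n/\Omega)^{2/3}$. Equation (4.5) shows that this exponent cannot be improved and gives the best possible prefactor. It applies also to schemes that cancel the golden-rule Stokes rate [12,13].

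### C. Vacuum noise at strong coupling

Let $\mu>0$ for $\omega>0$. An uncontrolled oscillator of physical frequency $\omega_0$ has

$$\chi_0=1/Z,\qquad Z(z)=\omega_0^2-z^2+\Sigma(0)-\Sigma(z),$$

and $Z$ has no zeros in the closed upper half-plane [23]. In vacuum noise, $\nu=\mu$, it relaxes to the ground-state variances

$$b_0=\frac1\pi\int\rho_0\,d\omega,\qquad a_0=\frac1\pi\int\omega^2\rho_0\,d\omega,\qquad\rho_0=\frac\mu{|Z|^2}. \tag{4.6}$$

Put $\mathcal G(\kappa)=\chi_0(i\kappa)$. Define $\Omega$, in terms of $\omega_0$, and a function $K\ge0$ by

$$\int_0^\infty(\Omega^2-\kappa^2)\mathcal G^2d\kappa=0,\qquad K(\omega)=\frac{2\omega}{\pi w}\int_0^\infty\frac{(\Omega^2-\kappa^2)^2\mathcal G^2}{\omega^2+\kappa^2}\,d\kappa. \tag{4.7}$$

Our argument requires

$$K(\omega)|Z(\omega)|^2\le2w\quad\text{for all }\omega>0. \tag{4.8}$$

Appendix C proves Eq. (4.8) whenever the friction kernel $\Gamma$, defined by $G_{\rm P}=-\dot\Gamma$, is non-negative and $2\gamma\equiv\int_0^\infty\Gamma\,d\tau\le2\omega_0$. For the bath of Ref. [1], $\Gamma=4\gamma\epsilon/[\pi(\epsilon^2+\tau^2)]$. The condition then holds up to critical damping, for every cutoff.

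Let $\chi$ be rational and admissible, and set $\delta\chi=\chi-\chi_0$ and $F=Z^2\delta\chi$. Since $\delta\chi=O(z^{-4})$, the function $F$ is bounded and analytic in the upper half-plane. It obeys the subtracted dispersion relation

$$F(i\kappa)-F(i\Omega)=\frac2\pi\int\frac{\omega\,(\Omega^2-\kappa^2)}{w\,(\omega^2+\kappa^2)}\operatorname{Im}F\,d\omega .$$

Multiply by $(\Omega^2-\kappa^2)\mathcal G^2$ and integrate over $\kappa$. The subtraction drops out by Eq. (4.7), and we obtain

$$\int K\operatorname{Im}F\,d\omega=\int_0^\infty(\Omega^2-\kappa^2)\,\delta\chi(i\kappa)\,d\kappa=\int w\operatorname{Im}\delta\chi\,d\omega. \tag{4.9}$$

The last step rotates the contour back to the real axis.

Next let $y=\rho-\mu|\chi|^2$. Using $\operatorname{Im}Z=-\mu$ and $Z\chi=1+Z\delta\chi$, one finds

$$|Z|^2y=\operatorname{Im}F-\mu|Z\delta\chi|^2. \tag{4.10}$$

Condition (4.8) gives $w|y|\ge(w-K|Z|^2)y$, and the FDI gives $\nu\ge\mu$. Therefore

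$$wS_\chi\ \ge\ w\rho-K|Z|^2y\ \ge\ w\rho_0+w\operatorname{Im}\delta\chi-K\operatorname{Im}F. \tag{4.11}$$

The last two terms cancel on integration, by Eq. (4.9). *Under condition (4.8), every dynamics (2.1), at every bath temperature, obeys*

$$\boxed{\ \bar a+\Omega^2\bar b\ \ge\ a_0+\Omega^2b_0 .\ } \tag{4.12}$$

*At zero temperature the uncontrolled oscillator attains equality.* In particular, no anharmonicity, driving or feedback can lower one variance below its ground-state value without raising the other above it.

### D. Thermodynamic inequalities

Reference [1] uses the internal energy and effective temperature

$$\mathcal U_{\rm S}=\Omega\sqrt{\mathfrak S+\tfrac14},\qquad T_{\rm eff}=\frac{\Omega}{2\operatorname{arsinh}\bigl(1/2\sqrt{\mathfrak S}\bigr)} .$$

Both increase with $\mathfrak S$. For a non-Gaussian state they refer to the Gaussian state with the same covariance. Equation (2.8) sharpens the energy inequality of Ref. [1], for all $t>0$, to

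$$\langle H_{\rm S}\rangle\ge\mathcal U_{\rm S}\ge\Omega\Bigl[\sqrt{\det N}+\tfrac12|1-\vartheta|\Bigr]>\frac\Omega2. \tag{4.13}$$

In a steady state $c=\dot b/2=0$, and Eq. (3.9) gives

$$\mathfrak S\ge b\,a_*(b)-\tfrac14,\qquad a_*(b)=\sup_{\Omega'>0}\bigl[2E_*(\Omega')-\Omega'^2b\bigr]. \tag{4.14}$$

This bound depends only on the bath and on the width $b$. By convexity and Sec. III B, the curve $a_*(b)$ is the lower boundary of the closure of the region of pairs satisfying Eq. (3.6). For white noise it follows from Eq. (4.4).

Under condition (4.8), any steady state with $b=b_0$ has $\mathfrak S\ge a_0b_0-\frac14$. The zero-temperature values of $\mathcal U_{\rm S}$ and $T_{\rm eff}$ for the damped oscillator are thus lower bounds for every steady state of the same width.

## V. Conclusion

The link between the FDI and the uncertainty principle needs neither linear dynamics nor Gaussian states of the particle, and it does not wait for relaxation. At late times the FDI also makes the search for the least uncertain state a convex problem, whose value is approached by linear controllers. This replaces the isolated-oscillator constants of Ref. [1] by optimal ones that depend on the bath.

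The results have the following limits:

- The bath must be Gaussian and linearly coupled, and the controller must act by forces and reach the bath only through the particle.
- Sections III and IV A–C concern steady states and time averages. A pulsed protocol may fall below these values at selected instants [24], where Eq. (2.8) still applies.
- We have not found a closed form for $E_*$ at strong coupling and intermediate temperature, or for vacuum noise when Eq. (4.8) fails. In those cases Eq. (3.9) remains exact and Eq. (4.2) remains valid.

## Appendix A: The spectral inequality

Let $C(\tau)=\int\frac{d\omega}{2\pi}e^{-i\omega\tau}S(\omega)$. It is the pointwise limit of

$$\frac1{t_n}\int ds\,u_n(s+\tau)u_n(s)\,\langle v(s+\tau),v(s)\rangle .$$

Put $\chi(\tau)=-2\operatorname{Im}C(\tau)$ for $\tau>0$ and zero otherwise. By Eq. (2.5), the corresponding cross-correlation of $u_n\xi\Psi$ with $u_nv$ is

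$$\int_0^\infty d\tau'\,W(\tau+\tau')\;\frac1{t_n}\int_{s\ge\tau'}ds\,u_n(s+\tau)u_n(s)R_Q(s,s-\tau').$$

Since $R_Q(s,s')=-2\operatorname{Im}\langle v(s),v(s')\rangle$, the inner average is bounded uniformly by $2\bar b+o(1)$. Replacing $u_n(s+\tau)$ by $u_n(s-\tau')$ changes it by $O(|\tau+\tau'|/\sqrt{t_n})$, so it tends to $\chi(\tau')$. By dominated convergence, the cross-correlation tends to $\int_0^\infty W(\tau+\tau')\chi(\tau')d\tau'$. The autocorrelation of $u_n\xi\Psi$ tends to $W$.

These limits and $C$ form a positive-definite $2\times2$ matrix function, understood as a distribution if there is a white part. By the Bochner-Schwartz theorem, its Fourier transform is a non-negative matrix of measures with diagonal entries $\tilde W$ and $S$. The off-diagonal entry is therefore a function $X$ with $|X|^2\le\tilde WS_{\rm ac}$, where $S_{\rm ac}$ is the absolutely continuous part of $S$.

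Suppose $\tilde W(\omega_1)>0$. Wiener's lemma provides an integrable function whose transform equals $1/\tilde W$ near $\omega_1$. Convolution with it shows that the Fourier transform $\chi(\omega)$ equals the square-integrable function $X^*/\tilde W$ there. This proves $S\ge\tilde W|\chi|^2$ where $\tilde W>0$, and the inequality is trivial elsewhere.

Because $\chi(\tau)$ is real, $\chi(\omega)$ is also square integrable near $-\omega_1$. As $\nu>0$, this covers every $\omega\ne0$.

Finally, the odd extension of $\chi(\tau)$ is $i[C(\tau)-C(-\tau)]$, so $\operatorname{Im}\chi=\frac12[S(\omega)-S(-\omega)]$. This odd measure has no atom at the origin and is a function elsewhere. It is thus an integrable function $\rho$, and $\chi(\tau)=\frac2\pi\int_0^\infty\rho\sin\omega\tau\,d\omega$. Laplace transformation gives Eq. (3.2).

## Appendix B: Rational approximation of the susceptibility

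The FDI gives $|S_\chi-S_{\chi'}|\le|\rho-\rho'|+2\nu\bigl||\chi|^2-|\chi'|^2\bigr|$. Hence $a[\chi]$, $b[\chi]$ and the sum rule are continuous in the norm

$$\int_0^\infty(1+\omega^2)|\rho|\,d\omega+\|\chi\|_\nu,\qquad\|\chi\|_\nu^2=\int_0^\infty(1+\omega^2)\,\nu|\chi|^2d\omega .$$

This norm is finite for admissible $\chi$.

*Truncation.* Let $\phi(\omega)=\varphi(\omega^2/L^2)$, with $\varphi$ Lipschitz and supported in $[0,1]$. By Eq. (3.2), the susceptibility of $\phi\rho$ is

$$\phi\chi+\int_0^\infty k(\omega,\omega')\rho(\omega')d\omega',\qquad k=\frac{2\omega'}\pi\frac{\phi(\omega')-\phi(\omega)}{\omega'^2-\omega^2},\qquad|k|\le\frac{C\omega'}{L^2+\omega^2+\omega'^2}. \tag{B1}$$

Take $\varphi=1$ near zero. As $L\to\infty$, the integral term has norm $O(L^{-1/2})$, so high frequencies can be removed.

If $\nu(0)=0$, we also let $L\to0$. Then $\nu\le C\min(\omega,1)$ gives $\|k(\cdot,\omega')\|_\nu^2\le C(1+\omega')$. This norm tends to zero for fixed $\omega'$, because $k$ is supported in $\omega<L$ once $L<\omega'$. By Minkowski's integral inequality and dominated convergence, low frequencies can be removed as well.

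In either case $\rho$ now has compact support on which $\nu>0$. Since $|\rho|\le|\chi|$, it is square integrable.

*Approximation.* We have $\|\chi\|_\nu^2\le2\sup\nu\int(1+\omega^2)\rho^2$. We may therefore take $\rho$ continuous, with compact support in $(0,\infty)$. By Weierstrass's theorem, $\rho\,(1+\omega^2)^3/\omega$ is a uniform limit of polynomials in $1/(1+\omega^2)$. The resulting functions $\rho$ converge in our norm, and we rescale them to restore Eq. (3.4).

With $s=-iz$, their susceptibilities have the form $p(s)/(1+s)^M=s^{-2}+O(s^{-4})$, where $p$ is a real polynomial and we may take $M\ge4$.

*Zeros.* The two leading coefficients of $p$ are $1$ and $M$, so its odd part is not identically zero. For all but finitely many real $\eta$, the polynomial $p+\eta$ then has only simple roots, none on the imaginary $s$ axis. Adding a small such $\eta$ preserves the behavior at infinity, and hence the sum rule.

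## Appendix C: The vacuum criterion up to critical damping

Set $\omega_0=1$, and let $\Gamma\ge0$ with $\int_0^\infty\Gamma\le2$. Then $Z=1-z^2-iz\int_0^\infty e^{iz\tau}\Gamma\,d\tau$, so

$$\mathcal G\le\frac1{1+\kappa^2},\qquad|Z|\le|1-\omega^2|+2\omega .$$

We first locate $\Omega$. Write $1/\mathcal G=\kappa q(\kappa)$, with $q=\kappa+1/\kappa+\int_0^\infty e^{-\kappa\tau}\Gamma\,d\tau$. Pairing $\kappa<x$ with $\kappa'=x^2/\kappa$ gives

$$\int_0^\infty(x^2-\kappa^2)\mathcal G^2d\kappa=\int_0^x\Bigl(\frac{x^2}{\kappa^2}-1\Bigr)\bigl[q(\kappa)^{-2}-q(\kappa')^{-2}\bigr]d\kappa .$$

We use $0\le e^{-\kappa\tau}-e^{-\kappa'\tau}\le e^{-1}\ln(\kappa'/\kappa)\le(\kappa'-\kappa)/(ex)$. It implies

$$\frac1{x^2}-1\le\frac{q(\kappa)-q(\kappa')}{\kappa'-\kappa}\le\frac1{x^2}-1+\frac2{ex}.$$

The integral is therefore non-positive at $x=1$ and positive at $x=\frac32$. It increases with $x$, so $r=\Omega^2$ lies in $[1,\frac94]$.

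Inserting $\mathcal G\le1/(1+\kappa^2)$ into Eq. (4.7) and integrating gives

$$wK\le\frac{\omega^2+\frac12(r-1)^2\omega+r^2}{(1+\omega)^2}\le\frac{\omega^2+0.8\,\omega+r^2}{(1+\omega)^2}.$$

Also $|Z|\le(4-2\sqrt2)(1+\omega)\max(1,\omega)$, and $(4-2\sqrt2)^2<1.4$. Condition (4.8) thus follows from

$$1.4\,(\omega^2+0.8\,\omega+r^2)\max(1,\omega^2)\le2(\omega^2+r)^2 .$$

For $\omega\le1$, it suffices that $2.6\,\omega^2-1.12\,\omega+0.6\ge0$. For $\omega\ge1$, we use $4r-1.4\,r^2\ge1.9$, and it suffices that $0.6\,\omega^2-1.12\,\omega+1.9\ge0$. Both quadratics have negative discriminant, which proves Eq. (4.8).
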